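\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{De}{Definition}
\newtheorem{Lemma}{Lemma}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\ }

\begin{document}

\title{\bf Gabor frames with symmetric windows.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lyubarskii and Nes proved that an odd window in $M^1(\R)$ never generates a Gabor frame when $\alpha\beta=\frac{n-1}n$. We find, in every dimension, all lattices which carry a Gabor frame with an odd window in $M^1$, and all which carry one with an even window. In dimension one we solve the same problem for the rotational symmetries of order $3$, $4$ and $6$. This gives infinitely many new non-frame lattices for Hermite functions. We also find the exact Sobolev regularity at which these obstructions appear.
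\end{abstract}

\section{Introduction}\label{S:I}

A central question of Gabor analysis is to decide, for a window $g\in L^2(\R^d)$ and a lattice $\La\subset\R^{2d}$, whether the system
\[
\cG(g,\La)=\{e^{2\pi i\omega\cdot t}g(t-x):\ (x,\omega)\in\La\}
\]
is a frame in $L^2(\R^d)$. For $g$ in the Feichtinger algebra $M^1$ the covolume must satisfy $\vol\La<1$ \cite{FK}. Lyubarskii and Nes \cite{LN} discovered that symmetry of the window imposes further restrictions: if $g\in M^1(\R)$ is odd, then
\begin{equation}\label{LN}
\alpha\beta=\frac{n-1}n\ \Rightarrow\ \cG(g,\alpha\Z\times\beta\Z)\ \mbox{is not a frame},\quad n=2,3,\ldots
\end{equation}

We recall what has been added since. Faulhuber extended \eqref{LN} to all planar lattices of these covolumes \cite{F2}, and showed that in dimension $d$ odd windows fail on symplectic lattices of density $2^d$ \cite{F1}. Periodic sets are treated in \cite{UZ}. Faulhuber and Petersen \cite{FP} proved the conjecture from \cite{LN} that, for $\alpha\beta<1$, the first Hermite function $h_1$ has no obstructions other than \eqref{LN}; see \cite{LST} for general lattices of rational density. Lemvig \cite{L2} then showed that, for $\alpha\beta<1$, the function $h_n$ can fail only if $\alpha\beta=p/q$ with $q-p\le n$. Further non-frame points of $h_n$, $n\ge2$, were found in \cite{L1,HLV} on the hyperbolas $\alpha\beta=\frac12,\frac13,\frac14,\frac23$.

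If no symmetry is required, the lattices which carry a frame with a window in $M^1(\R^d)$ are known. For non-rational lattices the condition $\vol\La<1$ suffices \cite{JL}. A rational lattice is symplectically equivalent to a product of $d$ planar lattices whose covolumes are reduced fractions $p_j/q_j$. The condition is then $\prod q_j-\prod p_j\ge d$. Its sufficiency is due to Enstad, Thiel and Vilalta \cite{ETV}, and its necessity to Caragea and Pfander \cite{CP}, who extended a result of \cite{DLT}.

In this article we find the complete form of \eqref{LN}: for parity in all dimensions, and for all rotational symmetries in dimension one.

Section \ref{S:II} contains notation and the known results that we use. In Section \ref{S:III} we reduce the problem for rational lattices to finitely many inequalities between multiplicities of eigenvalues. In Section \ref{S:IV} we prove that a rational lattice carries a frame with an odd window in $M^1(\R^d)$ {\em if and only if}
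\begin{equation}\label{main}
q_1\cdots q_d-p_1\cdots p_d\ \ge\ \max\{d,\ 2^a+2^b\},
\end{equation}
where $a$ and $b$ count the even numbers among the $p_j$ and among the $q_j$. We also prove that every non-rational lattice with $\vol\La<1$ carries such a frame, and give the answer for even windows. Section \ref{S:V} treats square and hexagonal lattices. One consequence is that, for $\alpha=\beta$, the implication \eqref{LN} holds for every Hermite function whose order is not divisible by $4$. In Section \ref{S:VI} we determine the regularity needed for these obstructions. In particular \eqref{LN} holds for all odd windows with finite uncertainty product. The last two sections contain examples and an open question.

\section{Preliminaries}\label{S:II}

We refer to \cite{G1} for the basic properties of $M^1$, of the Zak and Bargmann transforms, and of metaplectic operators. For $z=(x,\omega)$, $z'=(x',\omega')$ put
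\[
\pi_zf(t)=e^{2\pi i\omega\cdot(t-x/2)}f(t-x),\qquad \sigma(z,z')=\omega\cdot x'-\omega'\cdot x,
\]
so that $\pi_z\pi_{z'}=e^{\pi i\sigma(z,z')}\pi_{z+z'}$. The adjoint lattice $\La^\circ=\{\mu:\sigma(\mu,\La)\subset\Z\}$ has covolume $1/\vol\La$.

The lattice $\La$ is {\em rational} if $\sigma(\La,\La)\subset\Q$. By the normal form of alternating integer matrices, a linear symplectic map then takes $\La$ onto
\begin{equation}\label{normal}
\prod_{j=1}^d\big(p_j\Z\times q_j^{-1}\Z\big),\qquad \gcd(p_j,q_j)=1,
\end{equation}
where the $j$-th factor lies in the $(x_j,\omega_j)$-plane. Denote
\[
P=\prod p_j,\quad Q=\prod q_j,\quad \Delta=Q-P,\quad K=\La\cap\La^\circ .
\]
We have $K^\circ=\La+\La^\circ$, $\La/K\cong\prod(\Z/q_j\Z)^2$ and $\La^\circ/K\cong\prod(\Z/p_j\Z)^2$. Hence $P$, $Q$ and the numbers $a,b$ in \eqref{main} depend only on $\La$.

For the lattice \eqref{normal} and $f\in M^1$ let $\Theta f$ be the $Q\times P$ matrix with entries
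\[
(\Theta f)_{s,t}=\sum\big\{f(n):\ n\in\Z^d,\ n_j\equiv s_j\ ({\rm mod}\ q_j),\ n_j\equiv t_j\ ({\rm mod}\ p_j)\big\}.
\]
For a general rational lattice we first apply to $f$ the metaplectic operator of the reduction to \eqref{normal}. This operator commutes with $f\mapsto f(-\cdot)$. Put
\[
\cT_f(z)=\Theta(\pi_zf),\qquad z\in\R^{2d}.
\]
Up to unimodular factors the entries are Zak transforms of $f$. Thus $\cT_f$ is continuous and bounded by $C\|f\|_{M^1}$, and it is defined almost everywhere for $f\in L^2$. For $d=1$ this is a form of the rational Gramian of \cite{LN}. It has the following properties.

\begin{itemize}
\item[(Z1)] $\cT_{\pi_wf}(z)=e^{\pi i\sigma(z,w)}\cT_f(z+w)$.
\item[(Z2)] For $\la\in\La$ and $\mu\in\La^\circ$,
\[
\cT_{\pi_\la f}(z)=W_z(\la)\cT_f(z),\qquad \cT_{\pi_\mu f}(z)=\cT_f(z)W^\circ_z(\mu).
\]
Here $W_z(\la)$, $W_z^\circ(\mu)$ are, up to unimodular factors, the finite time-frequency shifts on $\prod\Z/q_j\Z$ and $\prod\Z/p_j\Z$. They form bases of the $Q\times Q$ and $P\times P$ matrices when $\la$, $\mu$ run through representatives modulo $K$. For $k\in K$ both are the scalar $\chi_z(k)=\chi_0(k)e^{2\pi i\sigma(z,k)}$, where $\chi_0(k)=\pm1$.
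\item[(Z3)] The $PQ$ entries of $f\mapsto\cT_f(z)$ form a basis of the space $\cN_z$ of tempered distributions $u$ satisfying $u\circ\pi_k=\chi_z(k)u$, $k\in K$.
\end{itemize}

Properties (Z1) and (Z2) follow by substitution. It suffices to check (Z3) for the lattice \eqref{normal} and $z=0$. In this case invariance under integer modulations makes $u$ a sum of point masses on $\Z^d$, and invariance under translations makes the masses $p_jq_j$-periodic in the $j$-th variable.

By (Z1) and (Z2), the singular values of $\cT_f$ are functions on the torus $X=\R^{2d}/K^\circ$. The map $z\mapsto\chi_z$ is a bijection of $X$ onto the set of unimodular functions on $K$ with $\chi(k)\chi(k')=e^{\pi i\sigma(k,k')}\chi(k+k')$.

\medskip
\noindent{\bf Theorem A} (Zibulski--Zeevi; see \cite{ZZ,BC} and \cite[ch.~8]{G1}). {\em Let $\La$ be rational and $g\in L^2$. Then $\cG(g,\La)$ is a frame if and only if $cI\le\cT_g^*\cT_g\le CI$ almost everywhere for some $c,C>0$. For $g\in M^1$ this means that $\rank\cT_g(z)=P$ for all $z$.}

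\medskip
\noindent{\bf Theorem B} (see \cite{G2}). {\em For $g\in M^1$ and any lattice $\La$ the following are equivalent: $\cG(g,\La)$ is a frame; $\cG(g,\La^\circ)$ is a Riesz sequence; no nonzero bounded linear functional on $M^1$ vanishes on $\cG(g,\La)$.}

\medskip
\noindent{\bf Theorem C} (see \cite[Theorem 5.4]{JL}). {\em If $\La$ is not rational and $\vol\La<1$, then $\cG(g_0,\La)$ is a tight frame for some $g_0\in M^1$. Equivalently, after normalization, $\cG(g_0,\La^\circ)$ is orthonormal.}

\medskip
For $d=1$ we write $p,q$ instead of $P,Q$, and identify $(x,\omega)$ with $x+i\omega$. Let $h_n$ be the normalized Hermite functions. A tempered distribution $u$ is determined by its Bargmann transform
\[
F_u(w)=e^{\pi|w|^2/2}\,u(\pi_wh_0)=\sum_{n\ge0}u(h_n)\sqrt{\pi^n/n!}\;w^n ,
\]
and
\begin{equation}\label{bargmann}
F_{u\circ\pi_z}(w)=e^{-\pi w\bar z-\pi|z|^2/2}F_u(w+z).
\end{equation}

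\begin{De}
Let $\zeta=e^{2\pi i/m}$. A symmetry of order $m$ is one of the following pairs $(R,S)$:
\begin{itemize}
\item $m=2$, $d\ge1$, $Rf(t)=f(-t)$, $Sz=-z$;
\item $m\in\{2,3,4,6\}$, $d=1$, $Rh_n=\zeta^nh_n$, $Sz=\zeta z$.
\end{itemize}
A window $g$ has type $r\in\{0,\ldots,m-1\}$ if $Rg=\zeta^rg$.
\end{De}

The two cases agree where they overlap. The operator $R$ is metaplectic and $R\pi_z=\pi_{Sz}R$. For $m=4$ it is the inverse Fourier transform. We denote by $\cS_r$ the space of Schwartz functions of type $r$.

\section{Symmetries of the Zibulski--Zeevi matrix}\label{S:III}

In this section $\La$ is rational and $S\La=\La$. The proof of \eqref{LN} in \cite{LN} uses the symmetry of the Zibulski--Zeevi matrix at one point. We show that conditions of this kind, together with $\Delta\ge d$, are also sufficient.

Choose $z_0$ with $\chi_{z_0}=\chi_0\circ S^{-1}$ and put $\tilde Sz=Sz+z_0$. Then $\chi_{\tilde Sz}=\chi_z\circ S^{-1}$, so $\tilde S^m$ is the identity on $X$. Let $l=l(z)$ be the length of the orbit of $z$ in $X$. We call $z$ {\em special} if $l<m$. Since $S^j-I$ is invertible for $0<j<m$, there are finitely many special points in $X$. Exactly $|\det(S-I)|$ of them are {\em fixed}, that is, have $l=1$.

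If $u\in\cN_{\tilde Sz}$, then $u\circ R\in\cN_z$. By (Z3),
\begin{equation}\label{linear}
\cT_{Rf}(\tilde Sz)\ \mbox{is a linear function of}\ \cT_f(z).
\end{equation}
In particular $\cT_{R^lf}(z)=\Phi\,\cT_f(z)$ for all $f\in M^1$, where $\Phi=\Phi_z$ is a linear map on the $Q\times P$ matrices and $\Phi^{m/l}=I$.

This map can be factorized. By (Z2), $\Phi(W_z(\la)Y)=W_z(S^l\la)\Phi(Y)$. Thus conjugation by $\Phi$ is an automorphism of the algebra of left multiplications. Every automorphism of a full matrix algebra is inner, so it is given by some matrix $B$. The map $Y\mapsto B^{-1}\Phi(Y)$ commutes with all left multiplications, and so it is a right multiplication. Therefore
\begin{equation}\label{AB}
\begin{gathered}
\Phi(Y)=BYA^{-1},\\
BW_z(\la)B^{-1}=W_z(S^l\la),\qquad AW^\circ_z(\mu)A^{-1}=W^\circ_z(S^l\mu).
\end{gathered}
\end{equation}
After multiplying $A$ and $B$ by a common scalar we have $A^{m/l}=I$, $B^{m/l}=I$.

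\begin{Th}\label{th:criterion}
Let $\La$ be rational and $S\La=\La$. There is a window $g\in M^1$ of type $r$ for which $\cG(g,\La)$ is a frame if and only if $\Delta\ge d$ and, at each special point,
\begin{equation}\label{L}
\dim\ker(\zeta^{rl}A-cI)\le\dim\ker(B-cI)\quad\mbox{for all }c\in\C .
\end{equation}
In this case one can take $g\in\cS_r$.
\end{Th}

\begin{proof}
The matrices $A$ and $B$ are diagonalizable. Hence \eqref{L} holds exactly when the equation $\Phi(Y)=\zeta^{rl}Y$ has a solution of rank $P$.

\step{a} Let $g\in M^1$ be a frame window of type $r$. By Theorem A, $Y=\cT_g(z)$ is such a solution. The inequality $\Delta\ge d$ is the result of \cite{CP,DLT}; we include a short proof. We have
\[
\cT_g(z+k)=\chi_0(k)e^{\pi i\sigma(z,k)}\cT_g(z),\qquad k\in K .
\]
These multipliers define a line bundle $L$ over $\R^{2d}/K$ with $c_1(L)=\pm[\sigma]$. The columns of $\cT_g$ are $P$ pointwise independent sections of $L^{\oplus Q}$. Hence $c_{\Delta+1}(L^{\oplus Q})=\binom Q{\Delta+1}c_1(L)^{\Delta+1}$ vanishes. Since $[\sigma]^j\ne0$ for $j\le d$, we get $\Delta\ge d$.

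\step{b} Let $z$ be any point and let $\Phi(Y)=\zeta^{rl}Y$. If $z$ is not special, this is no restriction on $Y$. We claim that $\cT_g(z)=Y$ for some $g\in\cS_r$.

The spaces $\cN_{z'}$ at distinct points of $X$ are distinct joint eigenspaces, so their sum is direct. By (Z3) there is a Schwartz function $f$ such that $\cT_f(z)=Y$ and $\cT_f$ vanishes at the other $l-1$ points of the orbit. By \eqref{linear}, $\cT_{R^jf}(z)=0$ unless $l$ divides $j$. Thus we can take $g=\frac lm\sum_{j=0}^{m-1}\zeta^{-rj}R^jf$.

\step{c} Let $\Delta\ge d$, let $E\subset\R^{2d}$ be a compact set without special points, and let $g_1\in\cS_r$. We claim that there are $g\in\cS_r$, arbitrarily close to $g_1$ in $M^1$, with $\rank\cT_g=P$ on $E$.

By {\bf (b)} and compactness there is a finite-dimensional space $\mathcal V\subset\cS_r$ such that $v\mapsto\cT_v(z)$ maps $\mathcal V$ onto the $Q\times P$ matrices for every $z$ in a neighborhood of $E$. The map $(z,v)\mapsto\cT_{g_1+v}(z)$ is then a smooth submersion. The matrices of rank less than $P$ form a finite union of manifolds of real codimension at least $2(\Delta+1)>2d$. Their preimages have dimension less than $\dim_\R\mathcal V$, and so they project to a null set in $\mathcal V$. Take $g=g_1+v$ with a small $v$ outside this set.

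\step{d} Assume now $\Delta\ge d$ and \eqref{L}. For each special point of $X$, step {\bf (b)} gives a window in $\cS_r$ whose matrix has rank $P$ there. A generic linear combination $g_1$ of these windows has this property at all special points, hence also on small closed balls around them. This persists under small perturbations in $M^1$. It remains to apply {\bf (c)} to the closure of the rest of a fundamental domain, and to use Theorem A.
\end{proof}

In order to check \eqref{L} we need the eigenvalues of $A$ and $B$ for $d=1$. We call a matrix whose $m$-th power is $I$ {\em balanced} if the multiplicities of $1,\zeta,\ldots,\zeta^{m-1}$ as its eigenvalues differ from one another by at most one.

\begin{Lemma}\label{l:spectrum}
Let $d=1$ and $N=pq$. There are $|1-\zeta|^2$ fixed points in $X$, and at these points the following holds.
\begin{itemize}
\item[(i)] The eigenvalues of $\Phi$ are $1,\zeta,\ldots,\zeta^{N-1}$, except at exactly one fixed point, where $\zeta^{N-1}$ is replaced by $\zeta^N$.
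\item[(ii)] The matrix $B$ is balanced if $q\equiv\pm1\pmod m$, and also if $m=6$ and $6\nmid q$. The same is true for $A$ with $p$ in place of $q$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) By \eqref{bargmann}, for $u\in\cN_z$ we have
\[
F_u(w+k)=\chi_z(k)e^{\pi w\bar k+\pi|k|^2/2}F_u(w),\qquad k\in K.
\]
The entire solutions of these equations are the sections of a line bundle $L_z$ of degree $\vol K=N$ on $\C/K$. They form a space of dimension $N$, so each of them is some $F_u$. By the Appell--Humbert theorem \cite{BL}, $L_z$ runs once through all line bundles of degree $N$ as $z$ runs through $X$. By the Riemann--Roch theorem, the orders of vanishing of the sections at $w=0$ are $0,1,\ldots,N-1$, with one exception. For the bundle of the divisor $N\cdot[0]$ they are $0,\ldots,N-2,N$.

Since $F_{u\circ R}(w)=F_u(\zeta w)$, the unique exceptional point is fixed. At any fixed point the eigenvalues of $u\mapsto u\circ R$ are the numbers $\zeta^n$, where $n$ runs through the orders of vanishing. This map is the transpose of $\Phi$.

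(ii) The number $|\tr B^j|^2$ is the trace of conjugation by $B^j$. By \eqref{AB}, this conjugation permutes the basis $W_z(\la)$, $\la\in\La/K=\La/q\La$, up to unimodular factors. Hence $|\tr B^j|^2$ is at most the order of the kernel of $S^j-I$ on $\La/q\La$. The cokernel has the same order, which therefore divides both $q^2$ and $|1-\zeta^j|^2$. If $b_k$ is the multiplicity of $\zeta^k$, Parseval's identity gives
\[
m\sum_kb_k^2\le q^2+\sum_{j=1}^{m-1}\gcd\big(q^2,|1-\zeta^j|^2\big).
\]
Let $c\in\{0,\ldots,m-1\}$ be the residue of $q$. For integers $b_k$ with sum $q$ the left side is at least $q^2+c(m-c)$, with equality only in the balanced case. The last sum equals $m-1$ if $q\equiv\pm1$. For $m=6$ it equals $8$ if $q\equiv\pm2$, and $9$ if $q\equiv3$. In each case this is $c(m-c)$. For $A$ we use $\La^\circ/K=\La^\circ/p\La^\circ$.
\end{proof}

\section{Gabor frames generated by odd and even functions}\label{S:IV}

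We can now prove the main result.

\begin{Th}\label{th:parity}
Let $\La\subset\R^{2d}$ be a lattice. There is an odd $g\in M^1(\R^d)$ for which $\cG(g,\La)$ is a frame if and only if either
\begin{itemize}
\item[(i)] $\La$ is rational and $\Delta\ge\max\{d,\,2^a+2^b\}$, or
\item[(ii)] $\La$ is not rational and $\vol\La<1$.
\end{itemize}
The same holds for even windows, except that in the case $a+b=d$ the number $2^a+2^b$ is replaced by $2^{\max(a,b)}-1$. Whenever such a window exists, it can be chosen in the Schwartz class.
\end{Th}

\begin{proof}
Here $m=2$, with $r=1$ for odd and $r=0$ for even windows. Step {\bf (a)} treats rational lattices, and the remaining steps treat the non-rational ones.

\step{a} We may assume that $\La$ is the lattice \eqref{normal}. The multiplicities of $\pm1$ for $B$ are $(Q\pm\tr B)/2$, and similarly for $A$. Thus \eqref{L} reads
\begin{equation}\label{trace}
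\Delta\ge|\tr B-(-1)^r\tr A| .
\end{equation}
The special points are the points $(z_1,\ldots,z_d)$ for which each $z_j$ is a fixed point for the $j$-th planar factor. The matrix $\cT$ of a tensor product of functions is the tensor product of their matrices. So we can take $A=\bigotimes A_j$ and $B=\bigotimes B_j$.

By Lemma \ref{l:spectrum}(i), the product $\tr A_j\tr B_j$ takes the values $1$ and $-1$ if $p_jq_j$ is odd, and the values $2$ and $0$ if $p_jq_j$ is even. By Lemma \ref{l:spectrum}(ii), whichever of $A_j,B_j$ has odd size has trace $\pm1$. Up to a common sign, which does not affect \eqref{trace}, the pairs $(\tr A_j,\tr B_j)$ are therefore
\begin{align*}
(1,1)\ \mbox{and}\ (1,-1)&\qquad\mbox{if $p_j,q_j$ are odd};\\
(2,1)\ \mbox{and}\ (0,1)&\qquad\mbox{if $p_j$ is even};\\
(1,2)\ \mbox{and}\ (1,0)&\qquad\mbox{if $q_j$ is even}.
\end{align*}
The choices for different $j$ are independent, and the right side of \eqref{trace} is at most $2^a+2^b$.

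For $r=1$ this value is attained by taking the first pair in every factor. For $r=0$ and $a+b<d$ it is attained by switching one pair $(1,1)$ to $(1,-1)$. Let $r=0$ and $a+b=d$. If $ab=0$, the maximum is $2^d-1$. If $ab>0$, it is $2^{\max(a,b)}$; but then $\Delta$ is even, so we may subtract $1$ without changing the condition. Theorem \ref{th:criterion} now gives the assertion for rational lattices.

\step{b} Let $\La$ be non-rational. The condition $\vol\La<1$ is necessary \cite{FK}, and we assume it. Put $\Gamma=\La^\circ$, and for $f\in M^1$ define
\[
D_f:\ell^2(\Gamma)\to L^2,\qquad D_fc=\sum_{\nu\in\Gamma}c_\nu\pi_\nu f .
\]
We use the standard estimates
\[
\|D_f\|\le C\|f\|_{M^1},\qquad \sum_{\mu\in\Gamma}|\langle f,\pi_\mu f'\rangle|\le C\|f\|_{M^1}\|f'\|_{M^1}.
\]
By Theorem B we have to find $g\in M^1$ of the given parity with $D_g$ bounded below. This is an open condition in $M^1$, so a window in $\cS_r$ is then obtained by approximation.

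Define unitary operators on $\ell^2(\Gamma)$ by $\rho_\mu\delta_\nu=e^{\pi i\sigma(\nu,\mu)}\delta_{\nu+\mu}$ and $J\delta_\nu=\delta_{-\nu}$. For $\la\in\La$, $\mu\in\Gamma$ we have
\begin{equation}\label{D}
\begin{gathered}
D_{\pi_\la f}=\pi_\la D_f,\qquad D_{\pi_\mu f}=D_f\rho_\mu,\qquad D_{Rf}=RD_fJ,\\
J\rho_\mu J=\rho_\mu^*,\qquad D_f^*D_f=\sum_{\mu\in\Gamma}\langle f,\pi_\mu f\rangle\rho_\mu .
\end{gathered}
\end{equation}

Let $g_0$ be given by Theorem C, so that $D_{g_0}$ is an isometry. We will cut $g_0$ down to one half of the spectrum of a suitable operator $\pi_\la$ and then reflect it. The two endpoints of this half will be covered by auxiliary functions. The use of almost central time-frequency shifts is borrowed from the theory of noncommutative tori \cite{BKR}.

\step{c} We first construct the auxiliary functions.

\begin{Lemma}\label{l:complement}
There are $\xi_1,\ldots,\xi_n\in M^1$ with $D_{g_0}^*D_{\xi_j}=0$ and $\sum_jD_{\xi_j}^*D_{\xi_j}\ge I$.
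\end{Lemma}

Indeed, the orthogonal projection $\Pi=D_{g_0}D_{g_0}^*$ is bounded on $M^1$ and commutes with $\pi_\mu$, $\mu\in\Gamma$. Put $\xi_z=(I-\Pi)\pi_zg_0$ for $z\in\R^{2d}$. Then $D_{g_0}^*D_{\xi_z}=0$.

Let $\Omega$ be a fundamental parallelepiped of $\Gamma$. We compute the limit, as $k\to\infty$, of the mean of $\gamma_\mu(z)=\langle\xi_z,\pi_\mu\xi_z\rangle$ over $k\Omega$. Since
\[
\gamma_\mu(z+\nu)=e^{-2\pi i\sigma(\mu,\nu)}\gamma_\mu(z),\qquad\nu\in\Gamma,
\]
the limit is zero unless $\mu\in\La$. For $\mu\in\La\cap\Gamma$ we have
\[
\gamma_\mu(z)=\delta_{\mu,0}-\sum_{\nu\in\Gamma}\langle\pi_{-\mu}g_0,\pi_{z-\nu}g_0\rangle\langle\pi_{z-\nu}g_0,g_0\rangle .
\]
By Moyal's identity the mean of the last sum is $\vol\La\cdot\langle\pi_{-\mu}g_0,g_0\rangle=\vol\La\cdot\delta_{\mu,0}$. All these means of $\gamma_\mu$ are dominated by the mean of $|\gamma_\mu|$ over $\Omega$, which is summable in $\mu$. By \eqref{D}, the means of $D_{\xi_z}^*D_{\xi_z}$ converge in norm to $(1-\vol\La)I$. The integrand is norm continuous. Taking a Riemann sum for a large $k$ and rescaling, we obtain the lemma.

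\step{d} This is the step which uses non-rationality directly.

\begin{Lemma}\label{l:pair}
For any $\theta\in\R$ and $\varepsilon>0$ there are $\la,\la'\in\La$, both at distance less than $\varepsilon$ from $\Gamma$, such that $\sigma(\la,\la')$ is within $\varepsilon$ of $\theta+\Z$.
\end{Lemma}

Let $\La_\varepsilon$ be the set of points of $\La$ at distance less than $\varepsilon$ from $\Gamma$. The image of $\La$ in $\R^{2d}/\Gamma$ contains a finite $\varepsilon$-net of itself, so finitely many translates of $\La_\varepsilon$ cover $\La$. Hence every point of $\R^{2d}$ is within some fixed distance $C_\varepsilon$ of $\La_\varepsilon$.

Since $\La$ is not rational, its image is an infinite subgroup of the torus. So there is $\la=\mu+w\in\La$ with $\mu\in\Gamma$ and $0<|w|<\varepsilon/(1+C_\varepsilon)$. Choose $z$ with $\sigma(w,z)=\theta$, and $\la'\in\La_\varepsilon$ with $|\la'-z|\le C_\varepsilon$. Then $\sigma(\la,\la')\equiv\sigma(w,\la')$ modulo $1$, and $|\sigma(w,\la')-\theta|<\varepsilon$. The lemma is proved.

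\step{e} Take $n$ from Lemma \ref{l:complement}, and apply Lemma \ref{l:pair} with $\theta=\frac1{8n}$. Put $U=\pi_\la$ and $V=\pi_{\la'}$. Below $o(1)$ refers to $\varepsilon\to0$.

Write $\la=\mu+w$ as above. Since $\sigma(\mu,w)=\sigma(\mu,\la)$ is an integer, $\pi_\la=\pm\pi_\mu\pi_w$. Put $\tilde U=\pm\rho_\mu$ with the same sign, and define $\tilde V$ from $\la'$ in the same way. By \eqref{D}, $J\tilde UJ=\tilde U^*$ and $UD_f=D_{\pi_wf}\tilde U$. So for fixed $f\in M^1$
\[
\|UD_f-D_f\tilde U\|=o(1),\qquad\|VD_f-D_f\tilde V\|=o(1).
\]
For a smooth function $\phi$ on $\R/\Z$ let $\phi[U]=\sum_k\hat\phi(k)U^k$. This operator is bounded on $M^1$. From $\|U^kD_f-D_f\tilde U^k\|\le|k|\,\|UD_f-D_f\tilde U\|$ we obtain, for fixed $\phi$, $f$ and $j\in\Z$,
\begin{equation}\label{intertwine}
\big\|V^j\phi[U]D_f-D_f\tilde V^j\phi[\tilde U]\big\|=o(1).
\end{equation}

Fix a smooth $\phi$ which is positive on $(0,\frac12)$ and zero elsewhere on $\R/\Z$. Fix a smooth real $\psi_0$ supported in $[-\frac\theta4,\frac\theta4]$ with $\psi_0(0)=1$, and let $\psi_1=\psi_0(\cdot-\frac12)$. Define
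\[
v=\phi[U]g_0+\sum_{j=1}^n\big(V^j\psi_0[U]+V^{-j}\psi_1[U]\big)\xi_j,\qquad g=v+(-1)^rRv .
\]
The window $g$ belongs to $M^1$ and has the required parity.

\step{f} We show that $D_g$ is bounded below for small $\varepsilon$. We regard the spectrum of $U$ as a subset of $\R/\Z$. With $\vartheta=\sigma(\la,\la')$ we have $UV=e^{2\pi i\vartheta}VU$. Hence the ranges of $V^j\psi_0[U]$ and $V^{-j}\psi_1[U]$ lie in the spectral subspaces of $U$ for the arcs of radius $\theta/4$ centered at $j\vartheta$ and $\frac12-j\vartheta$. For small $\varepsilon$ these $2n$ arcs are disjoint and lie in $(0,\frac12)$.

By \eqref{D} the range of $D_v$ lies in the spectral subspace for $(0,\frac12)$. Since $RUR=U^*$, the range of $D_{Rv}=RD_vJ$ lies in the one for $(-\frac12,0)$. Therefore
\begin{equation}\label{split}
\|D_gc\|^2=\|D_vc\|^2+\|D_vJc\|^2 .
\end{equation}

Let $\|c\|=1$. The vector $D_vc$ is the sum of $\phi[U]D_{g_0}c$ and of $2n$ mutually orthogonal terms. By \eqref{intertwine} and $D_{g_0}^*D_{\xi_j}=0$, the inner products of the first term with the others are $o(1)$. Using \eqref{intertwine} again, and then Lemma \ref{l:complement}, we get uniformly in $c$
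\begin{align*}
\|D_vc\|^2&=\|\phi[\tilde U]c\|^2+\sum_{i=0}^1\sum_{j=1}^n\|D_{\xi_j}\psi_i[\tilde U]c\|^2+o(1)\\
&\ge\langle\kappa[\tilde U]c,c\rangle-o(1),\qquad \kappa=\phi^2+\psi_0^2+\psi_1^2 .
\end{align*}
Since $J\tilde UJ=\tilde U^*$, relation \eqref{split} gives
\[
\|D_gc\|^2\ge\min_t\big(\kappa(t)+\kappa(-t)\big)-o(1).
\]
The function $\kappa$ does not depend on $\varepsilon$ and is positive on $[0,\frac12]$. So the right side is positive for small $\varepsilon$.
\end{proof}

\section{Square and hexagonal lattices}\label{S:V}

In this section $d=1$. Every lattice has the symmetry of order $2$. Square lattices also have the one of order $4$, and hexagonal lattices those of orders $3$ and $6$.

\begin{Th}\label{th:rotation}
Let $m\in\{2,3,4,6\}$ and $0\le r<m$. Let $\La\subset\C$ satisfy $\zeta\La=\La$ and $\vol\La<1$. Then $\cG(g,\La)$ fails to be a frame for every $g\in M^1$ of type $r$ if and only if $\vol\La=p/q$ in lowest terms, $\Delta=q-p\le r$, and one of the following holds:
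\begin{itemize}
\item[(i)] $\Delta=1$;
\item[(ii)] $\Delta\ge2$, $(m,r)\ne(6,\Delta+1)$, and $m$ divides $p-1$ or $q+1$.
\end{itemize}
In all other cases some window in $\cS_r$ generates a frame.
\end{Th}

\begin{proof}
We begin with the cases in which $h_r$ itself can be used.

\step{a} The next lemma is the theorem of \cite{FP} (for $r=1$) and \cite{L2}, which are stated for rectangular lattices. We repeat their Wronskian argument in a form valid for all lattices.

\begin{Lemma}\label{l:wronski}
Let $r\ge0$ be any integer and $\La\subset\C$ any lattice with $\vol\La<1$. If $\cG(h_r,\La)$ is not a frame, then $\vol\La=p/q$ with $q-p\le r$.
\end{Lemma}

By Theorem B, the space of bounded functionals $u$ on $M^1$ which vanish on $\cG(h_r,\La)$ is not zero. It is invariant under $u\mapsto u\circ\pi_\la$, $\la\in\La$. If its dimension $n_0$ is finite, taking determinants in the commutation relation for a basis of $\La$ gives $n_0\vol\La\in\Z$. So the dimension is infinite if $\vol\La\notin\Q$, and at least $q$ if $\vol\La=p/q$.

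Take $n>r$ independent elements $u$, and consider the Wronskian of the functions $F_u$. It is a nonzero entire function. Since $|F_u(w)|\le Ce^{\pi|w|^2/2}$, Cauchy's estimates bound it by $Ce^{n\pi(|w|+1)^2/2}$. By \eqref{bargmann}, no linear combination of the $F_u$ vanishes to order exactly $r$ at a point of $\La$. Hence the Wronskian has a zero of order at least $n-r$ at each point of $\La$. Jensen's formula gives $n-r\le n\vol\La$. For $n\le r$ this inequality is trivial. Letting $n\to\infty$ excludes irrational covolumes, and $n=q$ gives the lemma.

From now on we may assume that $\vol\La=p/q$ and $1\le\Delta\le r$. By Theorem \ref{th:criterion} we have to decide when \eqref{L} fails.

\step{b} Consider a fixed point. Let $a_k$ and $b_k$ be the multiplicities of $\zeta^k$ for $A$ and $B$. In the ring $\Z[y]/(y^m-1)$ put
\[
\mathbf a=\sum a_ky^k,\qquad\mathbf b=\sum b_ky^k,\qquad\mathbf c=\mathbf b-y^r\mathbf a .
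\]
Condition \eqref{L} says that $\mathbf c$ has no negative coefficient. A bar will denote the substitution $y\mapsto y^{-1}$, and $\sim$ will denote equality modulo the ideal $\Z\cdot(1+y+\dots+y^{m-1})$. For $n\in\Z$ let $[n]$ be the Laurent polynomial $(1-y^n)/(1-y)$. Then $[n+m]\sim[n]$. By Lemma \ref{l:spectrum}(i),
\[
\mathbf b\,\bar{\mathbf a}=[N]+\epsilon\,(y^N-y^{N-1}),\qquad N=pq,
\]
where $\epsilon=1$ at one fixed point and $\epsilon=0$ at the others. For $m\le4$ both values occur. For $m=6$ there is only one fixed point, so $\epsilon=1$.

Suppose that $p\equiv\eta$ or $q\equiv-\eta\pmod m$, where $\eta=\pm1$. In both cases $N\equiv1+\eta\Delta$. We may multiply $A$ and $B$ by a common power of $\zeta$. If $p\equiv\eta$, Lemma \ref{l:spectrum}(ii) lets us arrange $\mathbf a\sim\eta$, and then $\mathbf c\sim\eta(\mathbf b\bar{\mathbf a}-y^r)$. If $q\equiv-\eta$, we can arrange $\mathbf b\sim-\eta$, and then $y^r\bar{\mathbf c}\sim\eta(\mathbf b\bar{\mathbf a}-y^r)$. Thus, up to a permutation of coefficients,
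\begin{equation}\label{c}
\mathbf c=\eta\big([1+\eta\Delta]+\epsilon\,(y^{1+\eta\Delta}-y^{\eta\Delta})-y^r\big).
\end{equation}
This is an equality, and not only a relation $\sim$, because the coefficients on both sides have sum $\Delta$.

For $\eta=1$ the right side of \eqref{c} is
\[
1+y+\dots+y^{\Delta-1}+y^{\Delta+\epsilon}-y^r .
\]
Since $\Delta\le r<m$, it has a negative coefficient exactly when $r\ne\Delta+\epsilon$. For $\eta=-1$ it is
\[
y^r+\sum_{j=1}^{\Delta-1}y^{-j}+\epsilon\,(y^{-\Delta}-y^{1-\Delta}).
\]
This has a negative coefficient exactly when $\Delta=1$ and $\epsilon=1$.

\step{c} Let $m\le4$. One of $p,q$ is prime to $m$, and hence congruent to $\pm1$. By {\bf (b)}, condition \eqref{L} fails at some fixed point exactly in the cases (i) and (ii). For $m=2,3$ there are no other special points. For $m=4$ the other special points are fixed points of the symmetry of order $2$. There \eqref{L} can fail only if $\Delta=1$.

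\step{d} Let $m=6$. A window of type $r\ne0$ has nonzero type for at least one of the symmetries of orders $2$ and $3$. So {\bf (c)} settles the case $\Delta=1$, and we let $\Delta\ge2$.

If $p$ or $q$ is prime to $6$, then by {\bf (b)} condition \eqref{L} fails at the fixed point exactly in case (ii). Otherwise one of $p,q$ is congruent to $3$ and the other to $\pm2$ modulo $6$. Then $\Delta=5$ and $\lfloor q/6\rfloor=\lfloor p/6\rfloor+1$. Both $A$ and $B$ are balanced, so \eqref{L} holds at the fixed point.

The other special points are fixed points of the symmetries of orders $2$ or $3$. By {\bf (c)}, failure of \eqref{L} at one of them implies that $\Delta=2$, that $r\in\{2,5\}$, and that $3$ divides $p-1$ or $q+1$. Since $p$ and $q$ are then odd, this is included in (ii).
\end{proof}

\section{Regularity of the window}\label{S:VI}

For $s\ge0$ let $\HH^s$ be the space of $f\in L^2(\R^d)$ with $|t|^sf\in L^2$ and $|\omega|^s\hat f\in L^2$. We consider the lattices which carry Schwartz frame windows, but none of the given type. For $d=1$ they include all lattices in \eqref{LN}.

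\begin{Th}\label{th:sobolev}
Let $\La$ be rational, $S\La=\La$ and $\Delta\ge d$. Suppose that no window in $\cS_r$ generates a frame on $\La$. Then there is $g\in\HH^s$ of type $r$ for which $\cG(g,\La)$ is a frame if and only if $s<d$.
\end{Th}

\begin{proof}
We use two standard facts about the Zak transform. First, $f\mapsto\cT_f$ maps $L^2$ isomorphically onto the locally square integrable matrix functions which obey the quasi-periodicity relations given by (Z1) and (Z2). Second, $f\in\HH^s$ if and only if $\cT_f\in H^s_{\rm loc}(\R^{2d})$. For integer $s$ this follows by differentiating (Z1) in $w$, and for other $s$ by interpolation.

\step{a} Let $g\in\HH^d$ be a frame window of type $r$. We mollify, as in the proofs of Balian--Low theorems by vanishing mean oscillation \cite{Ga,CP}. Let $\varphi_\varepsilon$ be a standard radial mollifier supported in $|w|\le\varepsilon$. The operator $\int\varphi_\varepsilon(w)\pi_w\,dw$ has a kernel in the Schwartz class and commutes with $R$. So it maps $g$ to some $g_\varepsilon\in\cS_r$, and
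\[
\cT_{g_\varepsilon}(z)=\int\varphi_\varepsilon(w)e^{\pi i\sigma(z,w)}\cT_g(z+w)\,dw .
\]
The function $\cT_g$ is bounded and belongs to $H^d_{\rm loc}\subset W^{1,2d}_{\rm loc}$. By the Poincar\'e inequality, the mean of $\|\cT_g(z+w)-\cT_{g_\varepsilon}(z)\|$ over $|w|\le\varepsilon$ is at most
\[
C\Big(\int_{|w|\le\varepsilon}\|\nabla\cT_g(z+w)\|^{2d}dw\Big)^{1/2d}+C\varepsilon
\]
for $z$ in a bounded fundamental domain. This tends to zero uniformly. By Theorem A the least singular value of $\cT_g$ is essentially bounded below. Hence $\cT_{g_\varepsilon}$ has rank $P$ everywhere for small $\varepsilon$, contrary to the assumption.

\step{b} Let $s<d$. Choose $\delta>0$ such that the closed balls of radius $2\delta$ around the special points in $\R^{2d}$ are disjoint. By step {\bf (c)} in the proof of Theorem \ref{th:criterion}, there is $f\in\cS_r$ with $\rank\cT_f=P$ outside the open balls of radius $\delta$. Put
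\[
\tau_f^z(w)=\cT_{\pi_wf}(z)=e^{\pi i\sigma(z,w)}\cT_f(z+w).
\]
The matrices $\tau_f^{z+\nu}(w)$, $\nu\in K^\circ$, and $\tau_{Rf}^{\tilde Sz}(Sw)$ are obtained from $\tau_f^z(w)$ by linear maps which depend neither on $f$ nor on $w$. This follows from (Z1), (Z2) and \eqref{linear}, and it extends to $f\in L^2$ for almost all $w$.

Take a smooth $\varrho:[0,2\delta]\to[\delta,2\delta]$ with $\varrho(t)=\delta$ near $0$ and $\varrho(t)=t$ near $2\delta$. For every special point $z$ and $0<|w|\le2\delta$ replace $\tau_f^z(w)$ by $\tau_f^z(\varrho(|w|)w/|w|)$. This substitution commutes with $S$, so it preserves both the quasi-periodicity and the symmetry. The new matrix function is therefore $\cT_g$ for some $g\in L^2$ of type $r$.

Its singular values are among those of $\cT_f$ outside the open $\delta$-balls. By Theorem A, $\cG(g,\La)$ is a frame. Away from the special points $\cT_g$ is smooth. Near each of them it is a smooth function times a smooth function of $w/|w|$. After a cut-off the Fourier transform of such a function is $O(|\xi|^{-2d})$, so $\cT_g\in H^s_{\rm loc}(\R^{2d})$.
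\end{proof}

\section{Examples}\label{S:VII}

\step{a} Theorem \ref{th:rotation} with $m=4$ shows that $\cG(h_n,\alpha\Z\times\alpha\Z)$ is not a frame in the following cases:
\[
\begin{array}{lll}
\alpha^2=p/(p+1),& p\ge1,& n\equiv1,2,3\pmod4;\\[2pt]
\alpha^2=p/(p+2),& p\equiv1\pmod4,& n\equiv2,3\pmod4;\\[2pt]
\alpha^2=p/(p+3),& p\equiv0,1\pmod4,\ 3\nmid p,& n\equiv3\pmod4.
\end{array}
\]
The same holds for every window in $M^1$ or $\HH^1$ with the same Fourier eigenvalue as $h_n$. No other $\alpha<1$ is excluded for all these windows. For $n\equiv2,3$ the cases with $p=1$ go back to \cite{L1,HLV}.

\step{b} On hexagonal lattices $h_4$ fails at the covolumes $\frac{6k+1}{6k+5}$. The function $h_5$ fails at the reduced fractions $\frac p{p+5}$ with $p\equiv0,1\pmod6$. Together with {\bf (a)}, this shows that the bound in Lemma \ref{l:wronski} is attained at infinitely many densities for each $r=1,\ldots,5$.

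\step{c} Let $d\ge2$ and $\La=\sqrt{p/q}\,\Z^{2d}$ with $p<q$ coprime. Unless $p/q=\frac12$, we have $\Delta\ge3^d-2^d\ge2^d+1$, so \eqref{main} holds. Thus the density $2^d$ found in \cite{F1} is the only density greater than $1$ at which a symplectic lattice admits no odd frame window in $M^1$.

\step{d} Let $\La=\Z^3\times(\Z\times\frac12\Z\times\frac12\Z)$. Here $\Delta=d=3$, $a=0$ and $b=2$. This lattice carries a frame with a Schwartz window \cite{ETV}. By Theorem \ref{th:parity}, no such window is even or odd.

\section{Open question}\label{S:VIII}

Our theorems decide when {\em some} window of a given type generates a frame. They do not determine the frame set of an individual Hermite function. By analogy with the conjecture of \cite{LN} one may ask the following.

\medskip
\noindent{\bf Question\quad}{\em In the setting of Theorem \ref{th:rotation}, does $h_r$ generate a frame whenever some window in $\cS_r$ does?}

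\medskip
By Lemma \ref{l:wronski} and Theorem \ref{th:rotation}, only the covolumes $p/q$ with $2\le q-p\le r$ remain to be considered. We have not settled these cases.

\end{document}
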